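\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\wt}{\widetilde}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\title{Stokes constants of fivebrane wave functions associated to weakly coupled quaternionic K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quaternionic K\"ahler metrics, in any dimension, which approach a 1-loop corrected c-map metric at weak coupling. When the shift symmetry of the NS-axion is broken by terms of the size of an NS5-instanton, we extract from these terms a formal series, the fivebrane wave function. We prove that its Stokes automorphisms are, to all exponential orders, the ones conjectured for the topological string, and that its Stokes constants are the D-instanton numbers of the metric. A non-zero wave function therefore determines all D-instanton numbers. We assume no Killing field, no mutual locality and no growth bound on these numbers. In dimension four we construct exact metrics with non-zero wave function.
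\end{abstract}

\textit{Keywords: quaternionic K\"ahler metrics, NS5-instantons, BPS structures, Borel transform, Stokes constants.}\\

\textit{MSC class: 53C26, 53C28, 40G10}
\tableofcontents

\section{Introduction}

The hypermultiplet moduli space of type II string theory on a Calabi--Yau threefold is expected to carry a quaternionic K\"ahler (QK) metric. As the dilaton $\rho$ tends to infinity, this metric should approach the 1-loop corrected Ferrara--Sabharwal metric $g^c_{\mathrm{FS}}$. The difference consists of D-instantons, of size $e^{-\mathrm{const}\sqrt\rho}$ and weighted by Donaldson--Thomas (DT) invariants, and of NS5-instantons, of size $e^{-4\pi k\rho}$. The former are described by gluing the twistor space along Kontsevich--Soibelman transformations \cite{APSV09}. Cort\'es and Tulli \cite{CT22} constructed the resulting metrics rigorously for mutually local charges with indices of subexponential growth. Neither condition is expected for compact threefolds. Moreover, these metrics keep the circle symmetry that NS5-instantons break.\\

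Much less is known about NS5-instantons. Alexandrov, Persson and Pioline \cite{APP11} argued that to first order they are given by formal theta series, whose kernel for $k=1$ is essentially the topological string partition function; see also \cite{AB24}. That partition function is a divergent series. According to a separate conjecture \cite{GM23,GKKM24,IM24}, its Borel singularities lie at the central charges, its Stokes automorphisms are given by explicit difference operators, and its Stokes constants are the DT invariants. Iwaki and Mari\~no \cite{IM24} noticed that the same operators had appeared in \cite{AP16}, where a wall-crossing rule is imposed on the theta series, and asked how the two are related.\\

Our purpose is to show that this Stokes behaviour is forced by QK geometry. In detail:

\begin{itemize}
\item In Section \ref{secD} we define \emph{weakly coupled} QK metrics by two decay conditions. We attach to each of them, and to each point $z_0$ of the special K\"ahler base, \emph{D-instanton numbers} $\Ob(\gamma)$. For the metrics of \cite{CT22} these are the rational BPS indices.

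\item In Section \ref{secW} we attach to a correction of size $e^{-4\pi k\rho}$ a \emph{wave function}
\[
\widehat\Psi=\lambda^{8\pi kc}\,e^{2\pi ikF(z)/\lambda^2}\sum_{j\geq j_0}\psi_j(z)\lambda^j ,
\]
where $F$ is the prepotential. The correction can be the symmetry breaking part of an exact metric, or a first order deformation. The series only depends on the perturbative expansion of the correction, in which D-instantons are invisible. Our main result says that it nevertheless detects them.

\textbf{Theorem \ref{main}:} Put $A_\gamma=-2\pi iZ_\gamma(z_0)$. The Borel transform of $\widehat\Psi$ converges, and continues analytically along every segment from the origin that avoids the points $A_\gamma$ with $\Ob(\gamma)\neq0$. To all exponential orders, the Stokes automorphism in the direction $\varphi$ is
\[
\exp\Big(\frac{ik}{2\pi}\sum_{\arg A_\gamma=\varphi}\Ob(\gamma)D_\gamma\Big),
\]
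with the operators $D_\gamma$ of \eqref{Dgamma}. If $\widehat\Psi\neq0$, then $\widehat\Psi$ determines all the $\Ob(\gamma)$.

\item In Section \ref{secE} we study when $\widehat\Psi\neq0$. The wave function of a first order deformation vanishes exactly when the deformation is formally trivial along a divisor of the twistor space (Theorem \ref{faithful}). For the metrics of \cite{CT22} we give explicit wave functions (Proposition \ref{theta}). In dimension four we construct exact metrics with non-zero wave function (Theorem \ref{exact}).
\end{itemize}

Concerning related work:
\begin{itemize}
\item The operators $D_\gamma$ and their relation to contact transformations come from \cite{AP16,IM24,AMP24,DK26}. There they are obtained from the wall-crossing rule just mentioned, or from a trans-series ansatz. For the resolved conifold the Stokes jumps were computed from the explicit free energy in \cite{ASTT23}; compare \cite{Bri19}. What is new here is that the Borel singularities and the jumps are deduced from the existence of the metric.
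\item The techniques we adapt are the Cauchy--Heine transform \cite{LR16}, integration over contours of steepest descent as in \cite{Sj82}, and the factorization of gluing data along rays as in \cite{KS20}.
\item We do not construct the metric of a given Calabi--Yau threefold, nor identify $\widehat\Psi$ with its Gromov--Witten series. For the topological string itself our result is thus conditional on the picture of \cite{APP11}; see Section \ref{comments}.
\end{itemize}

\section{Review of the c-map and its twistor space}

Here we recall the twistor space of $g^c_{\mathrm{FS}}$ and introduce coordinates adapted to the divisor $t=0$. We follow the conventions of \cite{CT23}. In \cite{CT22} the prepotential and the BPS indices have the opposite sign. In dimension four, QK means anti-self-dual Einstein.

\subsection{Darboux coordinates}

Fix $n\geq0$, $m=n+1$ and $c\in\mathbb R$. Let $F$ be holomorphic and homogeneous of degree two on the cone over a small ball $U$ of points $z=(1,z^1,\dots,z^n)$. Write $F_i=\partial_iF$, $\tau=(\partial_i\partial_jF)$ and $Z=(z^i,F_i(z))$. We assume that $\im\tau$ has $n$ positive eigenvalues and one negative eigenvalue, and that $e^{-\mathcal K}:=-2\im\tau(z,\bar z)>0$. We fix $v\in\mathbb R^m$ with $\im\tau(v,v)<0$ on $U$. The symplectic pairing is $\langle(y,\wt y),(y',\wt y')\rangle=\wt y\cdot y'-y\cdot\wt y'$.

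Let $\mathrm{Nil}$ be the quotient of $\mathbb R^{2m+1}$ by
\[
(\zeta,\wt\zeta,\sigma)\mapsto(\zeta+\nu,\ \wt\zeta+\wt\nu,\ \sigma-\wt\nu\cdot\zeta+\nu\cdot\wt\zeta+\nu\cdot\wt\nu+2j),\qquad \nu,\wt\nu\in\mathbb Z^m,\ j\in\mathbb Z .
\]
The metric $g^c_{\mathrm{FS}}$ lives on $\mathcal M=U\times(\rho_0,\infty)\times\mathrm{Nil}$, and $K=2\partial_\sigma$ generates a circle action. We shrink $U$ and increase $\rho_0$ whenever necessary.

An admissible frame $\omega=(\omega_1,\omega_2,\omega_3)$ of fundamental forms of a QK metric on $\mathcal M$ identifies its twistor space with $\mathcal Z=\mathcal M\times\mathbb CP^1$. This carries a complex structure $J$ and a holomorphic contact form $\Theta=dt+\cdots$ with values in a line bundle $L$ \cite{Sal82}. We put
\[
\mu=\Theta(K),\qquad\theta=\Theta/\mu .
\]
For $g^c_{\mathrm{FS}}$ and its standard Heisenberg invariant frame $\omega^0$ we write $J_0,\mu_0,\theta_0$. With $R=2\sqrt{\rho+c}\,e^{\mathcal K/2}$, define
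\begin{equation}\label{darboux}
\begin{split}
(\xi,\wt\xi)&=(\zeta,\wt\zeta)-iR(t^{-1}Z+t\overline Z),\\
2a&=\sigma-iR\langle t^{-1}Z+t\overline Z,(\zeta,\wt\zeta)\rangle-8ic\log t+\xi\cdot\wt\xi .
\end{split}
\end{equation}
By \cite[Section 2.2.1]{CT23} these are holomorphic coordinates, $\theta_0=da-\xi\cdot d\wt\xi$ and $\mu_0=t/(4i\rho)$. The lattice acts by integer translations of $(\wt\xi,a)$ and by $(\xi,a)\mapsto(\xi+\nu,a+\nu\cdot\wt\xi)$.

A holomorphic function $H(\xi,\wt\xi)$ has the contact vector field
\begin{equation}\label{XH}
X_H=\partial_{\wt\xi}H\cdot\partial_\xi-\partial_\xi H\cdot\partial_{\wt\xi}+(H-\xi\cdot\partial_\xi H)\partial_a ,
\end{equation}
whose time-one map $\exp X_H$ preserves $\theta_0$. For a charge $\gamma=(q,p)\in\mathbb Z^{2m}$ we set
\[
Z_\gamma=q_iz^i+p^iF_i(z),\qquad A_\gamma=-2\pi iZ_\gamma,\qquad \cX_\gamma=(-1)^{q\cdot p}e^{2\pi i(q\cdot\xi+p\cdot\wt\xi)} .
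\]

\subsection{Coordinates adapted to a pole}

\begin{lemma}\label{coords}
Let $\lambda=it/(R(1+|t|^2))$, and define $x,\wt x,b$ by
\begin{equation}\label{newcoords}
(\xi,\wt\xi)=Z/\lambda+(x,\wt x),\qquad a=b+F(z)/\lambda^2+x^iF_i(z)/\lambda-4ic\log\lambda .
\end{equation}
Then $x,\wt x$ are real, $(\lambda,z,x,\wt x,b)$ are smooth coordinates on $\{t\neq\infty\}$, and
\begin{equation}\label{r}
r:=-\tfrac12\im b=(\rho+c)(1+|t|^2)+2c\log\big(R(1+|t|^2)\big).
\end{equation}
Moreover, if $l\in\mathbb R^m$ and $\lambda(x-l)$ is small, then
\begin{equation}\label{key}
a-l\cdot\wt\xi-F(\xi-l)=b-l\cdot\wt x-Q(x-l)-4ic\log\lambda ,
\end{equation}
where $Q(y)=\int_0^1(1-s)\,\tau(z+s\lambda y)(y,y)\,ds$.
\end{lemma}

\begin{proof}
Put $e=2R\im(\bar tZ)$. Substitution in \eqref{darboux} gives $(x,\wt x)=(\zeta,\wt\zeta)-e$. Using $\langle Z,\overline Z\rangle=-ie^{-\mathcal K}$ we also get
\[
2b=\sigma-\langle e,(x,\wt x)\rangle+x\cdot\wt x-4i(\rho+c)(1+|t|^2)+8ic\log(\lambda/t).
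\]
These expressions are smooth at $t=0$ and give \eqref{r}. For fixed $z$ and $\lambda\neq0$ one has $\partial r/\partial\log|t|=2(\rho+2c)>0$. At $t=0$ one has $\partial r/\partial\rho>0$ and $d\lambda=i\,dt/R$. Hence we obtain coordinates. Finally, \eqref{key} is Taylor's formula for $F$ at $z/\lambda$.
\end{proof}

Let $\mathcal P$ be the space of all $(\lambda,z,x,\wt x,b)$ with $\lambda$ small, modulo the lattice, which acts on $(x,\wt x,b)$ as it does on $(\xi,\wt\xi,a)$. Translations of $b$ make $\mathcal P$ a $\mathbb C^\times$-bundle over a manifold $\mathcal Y$. We have $K=\partial_{\re b}$ and $J_0K=\partial_{\im b}$. The words \emph{equivariant} and \emph{basic} refer to this bundle. Near $\lambda=0$, holomorphic coordinates for $J_0$ are
\begin{equation}\label{holcoords}
1/\xi^0,\qquad \xi^i/\xi^0\ \ (i\geq1),\qquad\wt\xi_i-F_i(\xi),\qquad a-F(\xi)-4ic\log\xi^0 .
\end{equation}
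At $\lambda=0$ they restrict to $0$, $z^i$, $\wt x-\tau x$ and $b-\frac12\tau(x,x)$.\\

\textbf{Notation.} We write $f=O(w)$ if every derivative of $f$ is bounded by $C\rho^Aw$, where $C$ and $A$ may depend on the derivative. On the region
\[
\mathcal R=\{|t|\leq2,\ r|\lambda|\geq1\}
\]
we have $\rho\asymp r$ and $|\lambda|^{-1}\lesssim\rho\lesssim|\lambda|^{-2}$. There, and on $\mathcal Y\cap\{\lambda\neq0\}$, we use the coordinates of Lemma \ref{coords} and powers of $|\lambda|^{-1}$ instead of powers of $\rho$. We abbreviate $O_N=O(e^{-N/|\lambda|})$. A function is \emph{flat} if all its derivatives decay faster than every power of $|\lambda|$. The letter $\epsilon$ denotes a positive constant which may decrease from line to line.

On $\mathcal R$ one has $\rho|t|^2\asymp(r|\lambda|)^2$. So for fixed $B\geq1$, equation \eqref{r} gives
\begin{equation}\label{slab}
e^{-4\pi k\rho}=O(e^{-4\pi kr})\quad\text{on the slab}\quad\mathcal S_B=\{B\leq r|\lambda|\leq2B\}.
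\end{equation}

\section{D-instanton numbers of weakly coupled metrics}\label{secD}

In the physics literature, D-instantons are specified by the jumps of sectorial Darboux coordinates. We now show that such coordinates exist, up to arbitrarily small exponential errors, under simple decay assumptions.

\subsection{Weakly coupled metrics}

\begin{definition}\label{wc}
A QK metric $g$ on $\mathcal M$ with admissible frame $\omega$ is \emph{weakly coupled} if
\[
\omega-\omega^0=O(e^{-\epsilon\sqrt\rho}),\qquad\cL_K\omega=O(e^{-\epsilon\rho}).
\]
It is \emph{of fivebrane type} if moreover $\cL_K\omega=O(e^{-4\pi\rho})$, and \emph{invariant} if $\cL_K\omega=0$.
\end{definition}

The same estimates then hold for $J$ and $\Theta$. They hold for $\theta$ on $\mathcal R$, because $|t|\gtrsim\rho^{-1/2}$ there. Since $\Theta$ is holomorphic, $d\theta=\partial\theta-(\db\mu/\mu)\wedge\theta$. Contracting with $K$ gives
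\begin{equation}\label{betag}
\beta_g:=\db\mu/\mu=(\cL_K\theta)^{0,1},\qquad\db\beta_g=0 .
\end{equation}

\begin{lemma}\label{straight}
After pulling back by a circle equivariant map $\mathrm{id}+O(e^{-\epsilon\sqrt\rho})$, we have $JK=\partial_{\im b}+O(e^{-\epsilon\rho})$ on $\{|t|\leq3\}$. There is then a form $\theta^\flat$ on $\mathcal P\cap\{\lambda\neq0\}$ such that
\begin{itemize}
\item $\theta^\flat-\theta_0$ is basic and $O_\epsilon$;
\item $\theta^\flat=\theta+O(e^{-\epsilon\rho})$ on $\mathcal R$;
\item $(d\theta^\flat)^{m+1}=O_N$ for every $N$.
\end{itemize}
If $g$ is invariant, the errors $O(e^{-\epsilon\rho})$ vanish. In that case $J$ defines an invariant complex structure on $\mathcal P$ which agrees with $J_0$ to infinite order at $\lambda=0$.
\end{lemma}

\begin{proof}
The circle average of $JK$ differs from $JK$ by $O(e^{-\epsilon\rho})$ and from $\partial_{\im b}$ by $O(e^{-\epsilon\sqrt\rho})$. Using a cutoff in $|t|$, let $V$ equal this average for $|t|\leq4$ and $\partial_{\im b}$ beyond $|t|=5$. On the part of $\mathcal P$ where $r$ is large, all derivatives of $V-\partial_{\im b}$ decay like $e^{-\epsilon\sqrt r}$. Therefore $\exp(sV)\circ\exp(-s\partial_{\im b})$ converges smoothly as $s\to+\infty$. The limit conjugates $\partial_{\im b}$ to $V$ and is the required map.

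By \eqref{betag}, $d\theta$ has type $(2,0)$ and is annihilated by $K$, up to $O(e^{-\epsilon\rho})$. Hence $(d\theta)^{m+1}$, $\theta(\partial_{\im b})-i$ and $\cL_{\partial_{\im b}}\theta$ are $O(e^{-\epsilon\rho})$. Average $\theta-\theta_0$ over the circle and restrict it to $|t|=1$, where $\rho\asymp|\lambda|^{-2}$. The result is basic, and we take it as $\theta^\flat-\theta_0$. The estimate on $\mathcal R$ follows by integration along $\partial_{\im b}$.

In the invariant case $\cL_{JK}J=J\cL_KJ=0$. Thus $J$ does not depend on $b$, and it can be compared with $J_0$ at $|t|=1$.
\end{proof}

We assume from now on that this change of coordinates has been made.

\subsection{Sectorial Darboux coordinates}

Fix $z_0\in U$. A \emph{sector} is a set on which $\lambda\neq0$ is small, $\arg\lambda$ lies in an open arc and $z$ is near $z_0$. We call $|A_\gamma(z_0)|$ the \emph{mass} and $\arg A_\gamma(z_0)$ the \emph{direction} of $\gamma$. Note that $|\cX_\gamma|=|e^{-A_\gamma(z)/\lambda}|$.

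\begin{definition}\label{atlas}
An \emph{$N$-atlas} consists of angles $\varphi_0<\dots<\varphi_d=\varphi_0+2\pi$, equivariant maps $\Phi_j=\mathrm{id}+O_\epsilon$ on sectors around $[\varphi_{j-1},\varphi_j]$ for $j\in\mathbb Z/d$, and finitely many \emph{coefficients} $c_\gamma\in\mathbb C$ attached to charges of positive mass. We require $\Phi_j^*\theta_0=\theta^\flat+O_N$, and on a sector around $\varphi_j$
\begin{equation}\label{trans}
\Phi_{j+1}=\exp X_{H_j}\circ\Phi_j+O_N,\qquad H_j=\frac1{4\pi^2}\sum_{\arg A_\gamma(z_0)=\varphi_j}c_\gamma\cX_\gamma .
\end{equation}
For charges in other directions $c_\gamma=0$.
\end{definition}

Equivalently, the $\Phi_j$ are approximate Darboux coordinates for $\theta$ near $|t|=1$. Coefficients of mass greater than $N$ can be dropped.

\begin{proposition}\label{Dnumbers}
For a weakly coupled metric there are unique numbers $\Ob(\gamma)\in\mathbb C$ such that, for every $N$, those of mass at most $N$ are the coefficients of an $N$-atlas. Any $N$-atlas has $c_\gamma=\Ob(\gamma)$ for all $\gamma$ of mass less than $N$.
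\end{proposition}

We call the $\Ob(\gamma)$ the \emph{D-instanton numbers} of $g$ at $z_0$. Only finitely many of them are non-zero below a given mass. The proof uses two lemmas.

\begin{lemma}\label{poincare}
Let $0<N'<N$. A $\db_{J_0}$-closed basic form of type $(0,1)$ or $(0,2)$ which is $O_N$ on a sector around $\varphi$ has a primitive which is $O_{N'}$ on a smaller sector around $\varphi$.
\end{lemma}

\begin{proof}
Put $y=\im(\xi,\wt\xi)=\im(Z/\lambda)$. A narrow sector is a tube over a truncated cone in $y$-space. Choose a narrow closed convex cone $\mathcal C$ around the given direction, a linear function $\ell$ and $\delta>0$ with $N'/|\lambda|+\delta|y|\leq\ell(y)\leq N/|\lambda|$ on $\mathcal C$. We work over $y_0+\mathcal C$, with $y_0\in\mathcal C$ large.

Expand the form as $\sum_\gamma\cX_\gamma\eta_\gamma$ and regard each $\eta_\gamma$ as a closed form in $y$. Define the linear function $\ell_\gamma$ by $e^{\ell_\gamma}=e^{-\ell}/|\cX_\gamma|$. For each $j$, every derivative of $\eta_\gamma$ is bounded by $C(1+|\gamma|)^{-j}|y|^Ae^{\ell_\gamma}$. If $\ell_\gamma\geq-\delta|y|$ on $\mathcal C$, we use the radial homotopy from $y_0$. Otherwise there is a unit vector in $\mathcal C$ on which $\ell_\gamma<-\delta$, and we integrate along it from infinity. In both cases the primitive satisfies the same bounds up to a factor $|y|e^{\delta|y|}$, uniformly in $\gamma$. Summing over $\gamma$ gives the result.
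\end{proof}

\begin{lemma}\label{contact}
Let $G=\mathrm{id}+O_N$ be equivariant, with $G^*\theta_0=\theta_0+O_{N'}$ and $N<N''<N'\leq2N$. On a sector around a given direction $\varphi$ we have $G=\exp X_f+O_{N''}$, where $f$ is a finite combination of functions $\cX_\gamma$ with $\re(A_\gamma(z_0)e^{-i\varphi})\geq N$.
\end{lemma}

\begin{proof}
Write $G=\exp V+O_{2N}$ with $V=O_N$ invariant, and put $f=\theta_0(V)$. Then $df+\iota_Vd\theta_0=O_{N'}$. So $f$ determines $V$ up to $O_{N'}$, and $\db f=O_{N'}$. By Lemma \ref{poincare}, $f$ is holomorphic after a change by $O_{N''}$. Each term of its Fourier series is $O_N$, which gives the inequality on an open sector. On a smaller sector these terms satisfy $|\cX_\gamma|\leq e^{-\epsilon|\gamma|/|\lambda|}$, and their coefficients grow at most exponentially. Hence the sum of all but finitely many is $O_{N''}$.
\end{proof}

\begin{proof} (of Proposition \ref{Dnumbers})
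Let $\theta^\flat-\theta_0=O_{\epsilon_0}$ and $\delta=\epsilon_0/20$. The identity is an $\epsilon_0$-atlas. Suppose that $N\geq\epsilon_0$ and that we have an $N$-atlas whose charges have mass at least $\epsilon_0-\delta$.

We first improve the charts. Write $(\Phi_j)_*\theta^\flat=\theta_0+\varpi$ with $\varpi=O_N$ basic. The $(2m,2)$-part of $(d\theta_0+d\varpi)^{m+1}$ shows that $\db\varpi^{0,1}=O_{2N}$. Two applications of Lemma \ref{poincare} give $\varpi^{0,1}=\db f+O_{2N-\delta}$ with $f=O_{N-\delta}$, on small sectors. Define a real vector field $V$ by $\theta_0(V)=f$ and $\iota_Vd\theta_0=(\varpi-df)^{1,0}$. Then $\exp V\circ\Phi_j$ pulls $\theta_0$ back to $\theta^\flat+O_{2N-2\delta}$. After subdividing the arcs we take these maps as charts.

By Lemma \ref{contact}, the new transition at $\varphi_j$ is $\exp X_{f_j}\circ\exp X_{H_j}+O_{2N-3\delta}$. Here $f_j$ is a finite sum of terms $h\cX_\gamma$ with $\re(A_\gamma(z_0)e^{-i\varphi_j})\geq N-\delta$. We move each term to the direction of $\gamma$, by making this direction a dividing angle and composing the charts in between with $\exp(\mp X_{h\cX_\gamma})$. On those arcs $\cX_\gamma=O_{N-2\delta}$, so all resulting commutators are $O_{N+\epsilon_0-4\delta}$. We obtain an $(N+\epsilon_0/2)$-atlas in which only coefficients of mass at least $N-\delta$ have changed. Iterating, the coefficients stabilize.

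For uniqueness, take two $N$-atlases on the same arcs, and suppose that $\Phi_j'\circ\Phi_j^{-1}=\mathrm{id}+O_{N'}$. This holds initially for some $N'>0$. For $N'<N''<\min(N,N'+\epsilon)$, with $\epsilon$ depending only on the two atlases, Lemma \ref{contact} gives local Hamiltonians $f_j$ with
\[
f_{j+1}-f_j=H_j'-H_j+O_{N''} .
\]
The coefficient of $\cX_\gamma$ in $f_j$ is well defined on the connected set of angles where $\re(A_\gamma(z_0)e^{-i\varphi})<N''$. It vanishes where this real part is non-positive, and it can jump only in the direction of $\gamma$. Hence it vanishes on the whole set. It follows that $c_\gamma=c'_\gamma$ below mass $N''$, and that $N'$ can be replaced by $N''$. Iteration completes the proof.
\end{proof}

\begin{remark}\label{CT}
Consider a metric of \cite{CT22}, with mutually local indices $\Omega(\gamma)$ supported on $p=0$, lifted to $\mathcal M$. By the support and convergence properties assumed there, it is weakly coupled and invariant. It has Darboux coordinates \cite[Section 2.2]{CT23} in which $\xi$ is unchanged, $\wt\xi_i$ is corrected by
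\[
-\frac1{8\pi^2}\sum_\gamma\Omega(\gamma)q_i\int_{\mathbb R_-Z_\gamma}\frac{dt'}{t'}\,\frac{t+t'}{t-t'}\log\big(1-\cX_\gamma(t')\big),
\]
and $a$ is corrected by similar exponentially small terms. Rotating the contours off a short arc gives charts with $\Phi_j^*\theta_0=\theta$ exactly. By the residue theorem, consecutive charts differ by $\exp X_H$, where $H=\frac1{4\pi^2}\sum\Omega(\gamma)\mathrm{Li}_2(\cX_\gamma)$ is summed over the contours that change side. (The jump of $a$ is determined by $\theta$ and by decay.) Taking short arcs, we conclude that $\Ob(\gamma)=\sum_{d|\gamma}d^{-2}\Omega(\gamma/d)$.
\end{remark}

\section{The wave function and its Stokes automorphisms}\label{secW}

Throughout this section $g$ is weakly coupled and $k$ is a positive integer. We first define the wave function as the expansion of a period, and then prove Theorem \ref{main}.

\subsection{Periods}

\begin{definition}\label{fb}
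A \emph{fivebrane form of level $k$} is a form $\beta$ on $\mathcal R$, of type $(0,1)$ for $J$, with
\[
\beta=O(e^{-4\pi k\rho}),\qquad\db\beta=O(e^{-(4\pi k+\epsilon)\rho}).
\]
\end{definition}

By \eqref{betag}, a metric of fivebrane type has the canonical fivebrane form $\beta_g$ of level one. First order deformations give further examples, see Section \ref{secE}.

Let $\eta$ be a $(0,1)$-form for $J_0$ on $\mathcal S_B$, or on a sector of it, and let $l\in k^{-1}\mathbb Z^m$. Average $e^{2\pi ik(a-l\cdot\wt\xi)}\eta$ over the torus of real translations of $w=(\wt\xi,a)$. Write the average as $\eta_l=f_i\,d\bar\xi^i+g_\nu\,d\bar w^\nu$, and put
\[
\eta_l^\sharp=f_i\,d\bar\xi^i-2ig_\nu\,d\im w^\nu .
\]
The operation $\sharp$ turns $\db$ into $d$ modulo the $d\xi^i$.

For $u=z/\lambda$, let $\Gamma_u$ be the following path in the quotient by the torus:
\[
\xi=u+l,\qquad x=l+sv,\qquad r=\tfrac32B\,|u^0-sv^0|,\qquad|s|\leq|u^0|^{3/4}.
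\]
We define
\begin{equation}\label{period}
\Pi_l[\eta](u)=\int_{\Gamma_u}\eta_l^\sharp,\qquad W(u)=\lambda^{8\pi kc}e^{2\pi ikF(u)} .
\end{equation}
By lattice invariance, $\Pi_l$ only depends on $l$ modulo $\mathbb Z^m$. We write $\Pi=(\Pi_l)_l$. By \eqref{key}, $\Pi/W$ does not depend on the branch of $\log\lambda$.

\begin{lemma}\label{periodlemma}
Suppose that $\eta=O(e^{-4\pi kr})$. Then $\Pi[\eta]/W=O(1)$, and:
\begin{enumerate}
\item[(a)] if $e^{4\pi kr}\eta=O_N$, then $\Pi[\eta]/W=O_N$;
\item[(b)] if $e^{4\pi kr}\db\eta=O_N$, then $\db(\Pi[\eta]/W)=O_N$;
\item[(c)] if $\eta=\db f$ with $f=O(e^{-4\pi kr})$, then $\Pi[\eta]/W=O_N$ for all $N$.
\end{enumerate}
In (a) and (b), ``$O_N$'' can be replaced by ``flat''.
\end{lemma}

\begin{proof}
By \eqref{key} and the choice of $v$, along $\Gamma_u$ we have
\begin{equation}\label{gauss}
\big|e^{2\pi ik(a-l\cdot\wt\xi)}\big|e^{-4\pi kr}\leq C|W(u)|e^{2\pi k\im Q(sv)}\leq C|W(u)|e^{-\epsilon s^2}.
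\end{equation}
The value of $1/|\lambda|$ on the path differs from $|u^0|$ by at most $C|s|$, which the Gaussian absorbs. Derivatives in $u$ only produce powers of $|u|$. This proves the first assertion and (a).

At the endpoints, \eqref{gauss} is at most $C|W|\exp(-\epsilon|u|^{3/2})$. This proves (c). Differentiation in $\bar u$ varies the path by a vector field annihilated by the $d\xi^i$. By Stokes' theorem, the derivative is an integral of components of $(\db\eta)_l$ plus endpoint terms. This proves (b).
\end{proof}

Let $\beta$ be a fivebrane form, let $\eta$ be its $(0,1)$-part for $J_0$, and put $\psi=\Pi[\eta]/W$. On $\mathcal S_B$ the difference $J-J_0$ is flat. So \eqref{slab} and Lemma \ref{periodlemma} show that $\psi$ has polynomial growth and that $\db\psi$ is flat. Multiply $\psi$ by a cutoff in $|\lambda|$ equal to one near zero. The Cauchy--Pompeiu formula gives
\begin{equation}\label{CP}
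\psi=\sum_{j_0\leq j<0}\psi_j\lambda^j-\frac1\pi\int\frac{\partial_{\bar\lambda}\psi(\lambda')}{\lambda'-\lambda}\,d^2\lambda' .
\end{equation}
Hence $\psi$ has an asymptotic expansion $\widehat\psi=\sum_{j\geq j_0}\psi_j(z)\lambda^j$, with
\begin{equation}\label{coeff}
\psi_j=-\frac1\pi\int\partial_{\bar\lambda}\psi\;\lambda^{-j-1}\,d^2\lambda\qquad(j\geq0).
\end{equation}
The coefficients are holomorphic maps $U\to\mathbb C^{k^m}$, since $\partial_{\bar z}\psi$ is flat.

\begin{definition}
The \emph{wave function} of $\beta$ is $\widehat\Psi=W\widehat\psi$. The wave function of a metric of fivebrane type is that of $\beta_g$.
\end{definition}

By Stokes' theorem, $\widehat\Psi$ does not depend on $B$, and it depends on $v$ only through a sign. It is unchanged if we add $\db f$ to $\beta$, with $f=O(e^{-4\pi k\rho})$. It is also unchanged if we add $e^{-4\pi k\rho}$ times a flat form. In this sense it only involves perturbation theory around the fivebrane.

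\subsection{The Stokes automorphisms}

The Borel transform and its Laplace integral up to $T\in\mathbb C^\times$ are
\[
\mathfrak B(s,z)=\sum_{j\geq1}\psi_j(z)\frac{s^{j-1}}{(j-1)!},\qquad
\Psi^T=W\Big(\sum_{j\leq0}\psi_j\lambda^j+\int_0^T\mathfrak B(s,z)e^{-s/\lambda}ds\Big).
\]
For $\gamma=(q,p)$ we define
\begin{equation}\label{Dgamma}
(D_\gamma\Psi)_l(u)=(-1)^{q\cdot p}e^{2\pi iq\cdot(u+l)}\Big[\Big(1-2\pi i\,q\cdot u'-\frac1k\,p\cdot\partial_{u'}\Big)\Psi_{l-p/k}(u')\Big]_{u'=u+p/k}.
\end{equation}
By Taylor expansion of $F$, this operator multiplies the size of $\Psi/W$ by $e^{-A_\gamma/\lambda}$, up to powers of $\lambda$. For $p=0$ and $l=0$ it is multiplication by $(1+A_\gamma/\lambda)e^{-A_\gamma/\lambda}$.

\begin{theorem}\label{main}
Let $g$ be a weakly coupled QK metric with D-instanton numbers $\Ob(\gamma)$ at $z_0$. Let $\widehat\Psi$ be the wave function of a fivebrane form of level $k$.
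\begin{enumerate}
\item[(i)] The series $\mathfrak B$ converges near $s=0$. It continues holomorphically to a neighbourhood of $[0,T]\times\{z_0\}$ whenever $[0,T]$ contains no $A_\gamma(z_0)$ with $\Ob(\gamma)\neq0$.
\item[(ii)] Let $\varphi\in\mathbb R$, $N>0$ and $T_\pm=(N+1)e^{i(\varphi\pm\delta)}$, with $\delta>0$ sufficiently small. On a sector around $\varphi$,
\begin{equation}\label{stokes}
\Psi^{T_+}=\exp\Big(\frac{ik}{2\pi}\sum_{\arg A_\gamma(z_0)=\varphi}\Ob(\gamma)D_\gamma\Big)\Psi^{T_-}+W\cdot O_N .
\end{equation}
Here the exponential is expanded, and the finitely many terms of total mass at most $N$ are kept.
\item[(iii)] If $\widehat\Psi\neq0$, then the numbers $\Ob(\gamma)$ are determined by $\widehat\Psi$. If moreover some $\Ob(\gamma)\neq0$, then $\widehat\psi$ diverges.
\end{enumerate}
\end{theorem}

The link between the two sides of \eqref{stokes} is the next lemma.

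\begin{lemma}\label{intertwine}
On a sector of $\mathcal S_B$, let $\eta=O(e^{-4\pi kr})$ and $e^{4\pi kr}\db\eta=O_N$. Let $H=\sum h_\gamma\cX_\gamma$ be a finite sum whose terms are $O_\epsilon$. Then
\[
\Pi\big[(\exp X_H)_*\eta\big]=\exp\Big(2\pi ik\sum h_\gamma D_\gamma\Big)\Pi[\eta]+W\cdot O_N .
\]
\end{lemma}

\begin{proof}
We compute modulo $W\cdot O_N$. Put $X=X_H$. By Taylor's formula, we may replace the push-forward by finitely many terms of $\exp(-\cL_{X+\overline X})\eta$. Each term satisfies the hypotheses on $\eta$. So it suffices to show that $\Pi[\cL_{X+\overline X}\eta]=-2\pi ikD_\gamma\Pi[\eta]$ when $H=\cX_\gamma$.

Since $X$ is holomorphic, $\cL_{\overline X}\eta=\db\iota_{\overline X}\eta+\iota_{\overline X}\db\eta$. Its period is negligible by Lemma \ref{periodlemma}. The operator $\cL_X$ differentiates the coefficients of $\eta$ in the coordinates $(\xi,\wt\xi,a)$ by
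\[
X=\cX_\gamma\big(2\pi i\,p\cdot\partial_\xi-2\pi i\,q\cdot\partial_{\wt\xi}+(1-2\pi i\,q\cdot\xi)\partial_a\big).
\]
By Stokes' theorem, derivatives of $\eta_l^\sharp$ in $\im w$ have negligible integrals. Therefore, under $\Pi_l$,
\[
\partial_\xi\mapsto\partial_u,\qquad\partial_{\wt\xi}\mapsto2\pi ikl,\qquad\partial_a\mapsto-2\pi ik,\qquad\xi\mapsto u+l .
\]
The bracket in $X$ thus becomes $-2\pi ik(1-2\pi i\,q\cdot u-k^{-1}p\cdot\partial_u)$.

Finally, $(\cX_\gamma\eta)_l=(-1)^{q\cdot p}e^{2\pi iq\cdot\xi}\eta_{l-p/k}$. The paths for $(u,l)$ and $(u+p/k,l-p/k)$ lie in the same fibre $\xi=u+l$, at bounded distance from each other in $x$. By \eqref{gauss} and Stokes' theorem we can replace one by the other. This gives \eqref{Dgamma}.
\end{proof}

\begin{proof} (of Theorem \ref{main})
\emph{Sectorial periods.} Take an $N$-atlas with coefficients $\Ob(\gamma)$. Choose $B$ so large that the errors $O(e^{-\epsilon\rho})$ in Lemma \ref{straight} and Definition \ref{fb} are $O_N$ on $\mathcal S_B$. Then $(\Phi_j)_*\theta=\theta_0+O_N$ there. The form $\theta\wedge(d\theta)^m$ spans the canonical bundle of $J$, so $(\Phi_j)_*J=J_0+O_N$.

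Let $\eta_j$ be the $(0,1)$-part of $(\Phi_j)_*\beta$ for $J_0$, and put $\Psi_j=\Pi[\eta_j]$. By \eqref{slab} and Lemma \ref{periodlemma}, we have $\db(\Psi_j/W)=O_N$. Since $\Phi_j=\mathrm{id}+O_\epsilon$, the function $\Psi_j/W$ has the expansion $\widehat\psi$. Lemma \ref{intertwine} and \eqref{trans} give
\begin{equation}\label{jump}
\Psi_{j+1}=\exp\Big(\frac{ik}{2\pi}\sum_{\arg A_\gamma(z_0)=\varphi_j}\Ob(\gamma)D_\gamma\Big)\Psi_j+W\cdot O_N .
\end{equation}

\emph{Proof of (i).} Choose $N>|T|$ such that no charge of mass at most $N$ with $\Ob(\gamma)\neq0$ has direction $\arg T$. There is $\delta'>0$ such that $H_j=0$ whenever $|\varphi_j-\arg T|<3\delta'$. Make $\arg T\pm(\pi/2+\delta')$ dividing angles.

Starting from $\arg T$ and moving towards these two angles, we undo the transitions. That is, on the side of increasing angles we replace $\Phi_j$ by
\[
\exp(-X_{H_i})\circ\dots\circ\exp(-X_{H_{j-1}})\circ\Phi_j ,
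\]
where $\varphi_i,\dots,\varphi_{j-1}$ are the angles crossed, and similarly on the other side. The charges involved have directions at distance less than $\pi/2$ from every point of the arc. So the new charts are again $\mathrm{id}+O_\epsilon$, and consecutive ones agree up to $O_N$.

Patch the corresponding functions $\Psi_j/W$ by a partition of unity in $\arg\lambda$, and cut off in $|\lambda|$. We get a function $\psi$ with expansion $\widehat\psi$ and
\[
\db\psi=O_N\ \text{ where }\re(T/\lambda)\geq0,\qquad\db\psi=O_\epsilon\ \text{ everywhere}.
\]
Formulas \eqref{CP} and \eqref{coeff} apply to $\psi$. For small $s$ they give
\begin{equation}\label{borel}
\mathfrak B(s,z)=-\frac1\pi\int\partial_{\bar\lambda}\psi\;\lambda^{-2}e^{s/\lambda}\,d^2\lambda .
\end{equation}
This integral converges for $s$ near $[0,T]$. Indeed, $|s|<N$, and $\re(s/\lambda)\leq\operatorname{dist}(s,[0,T])/|\lambda|$ where $\re(T/\lambda)\leq0$. It is holomorphic in $z$ for small $s$, hence for all these $s$. This proves (i).

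\emph{Proof of (ii).} Integrating \eqref{borel} in $s$ and using \eqref{CP}, we find
\begin{equation}\label{laplace}
\Psi^T/W=\psi+\frac{\lambda e^{-T/\lambda}}\pi\int\frac{\partial_{\bar\lambda}\psi(\lambda')\,e^{T/\lambda'}}{\lambda'(\lambda'-\lambda)}\,d^2\lambda' .
\end{equation}
The last integral is smooth, being the Cauchy transform of a smooth function with compact support.

Now take an $(N+2)$-atlas with $\varphi=\varphi_j$, and apply this to $T_\pm$. Near the direction $\varphi$, the modified charts for $T_+$ agree with $\Phi_{j+1}$ and those for $T_-$ agree with $\Phi_j$, up to $O_{N+2}$. Hence $\Psi^{T_+}=\Psi_{j+1}+W\cdot O_N$ and $\Psi^{T_-}=\Psi_j+W\cdot O_N$. So \eqref{stokes} follows from \eqref{jump}.

\emph{Proof of (iii).} Suppose that two systems $\Ob\neq\Ob'$ satisfy \eqref{stokes} for the same $\widehat\Psi\neq0$. Choose a charge of least mass at which they differ, and let $A$ be its value $A_\gamma(z_0)$. Subtracting the two formulas in the direction $\arg A$, with $N>|A|$, gives
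\[
\sum_{A_\gamma(z_0)=A}\big(\Ob(\gamma)-\Ob'(\gamma)\big)D_\gamma\Psi^{T_-}=W\cdot O_{|A|+\epsilon}.
\]
Let $\psi_{j_0}$ be the first non-zero coefficient. Where $\psi_{j_0}(z)\neq0$, the norm of $D_\gamma\Psi^{T_-}/W$ is comparable to $|\lambda|^{j_0-1}|e^{-A_\gamma(z)/\lambda}|$. The holomorphic functions $A_\gamma$ in the sum are distinct and agree at $z_0$. For generic $z$ near $z_0$ the terms therefore have distinct decay rates, all less than $|A|+\epsilon$. This is a contradiction. Finally, a convergent $\widehat\psi$ satisfies \eqref{stokes} with $\Ob'=0$.
\end{proof}

\section{Deformations with non-zero wave function}\label{secE}

Part (iii) of Theorem \ref{main} requires $\widehat\Psi\neq0$. We explain what this means for first order deformations, and then construct examples.

\subsection{First order deformations}

Let $g$ be invariant. Its first order QK deformations are described by $H^1(\mathcal Z,L)$ \cite{APSV10}. We say that a class has \emph{charge $k$} if it has a representative on which $\cL_K=-2\pi ik$.

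By Lemma \ref{straight}, $\mathcal P\to\mathcal Y$ is a holomorphic $\mathbb C^\times$-bundle for $J$. Let $E\to\mathcal Y$ be the line bundle whose sections are the functions proportional to $e^{-2\pi ikb}$, and let $D=\{\lambda=0\}\subset\mathcal Y$. The zero set of $\mu$ in $\{|t|\leq3\}$ is invariant under translations of $b$ and approaches $t=0$ as $\rho\to\infty$. It is therefore $\{\lambda=0\}$.

Restrict a class of charge $k$ to a set $\{r_1<r<r_1+1,\ |\lambda|\text{ small}\}$ and divide it by $\mu$. The fibres of this set over $\mathcal Y$ are annuli, so we get a class in $H^1(\mathcal Y,E(D))$. By \eqref{r}, a Dolbeault representative pulls back to a fivebrane form of level $k$. Its wave function only depends on the class, by Lemma \ref{periodlemma}.

\begin{theorem}\label{faithful}
For a class in $H^1(\mathcal Y,E(D))$, the series $\widehat\psi$ has at most a simple pole. It vanishes if and only if the class restricts to zero on every infinitesimal neighbourhood of $D$.
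\end{theorem}

\begin{proof}
By \eqref{holcoords}, $D$ is the family of tori $T_z=\mathbb C^m/(\mathbb Z^m+\tau\mathbb Z^m)$ over $U$. On $T_z$, multiply a form by the holomorphic function $\exp2\pi ik\big(b-l\cdot\wt x-\frac12\tau(x-l,x-l)\big)$, average over $\wt x$ and apply $\sharp$. By Fourier series, this identifies the Dolbeault complex of $E|_{T_z}$ with $k^m$ copies of the de Rham complex of $\mathbb R^m$. The coefficients lie in $e^{\pi k\im\tau(x-l,x-l)}\mathcal S$, where $\mathcal S$ is the Schwartz space.

In one variable, $d$ is surjective on $e^{x^2}\mathcal S$, with kernel the constants. On $e^{-x^2}\mathcal S$ it is injective, and the integral identifies its cokernel with $\mathbb C$. Diagonalizing $\im\tau$ in a basis containing $v$, we see that $E|_{T_z}$ has cohomology only in degree one. Moreover, integration along the lines $x=l+sv$ is an isomorphism
\[
\pi_z:H^1(T_z,E)\to\mathbb C^{k^m}.
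\]
By Grauert's theorem and since $U$ is Stein, $H^1(D,E)\cong\mathcal O(U)^{k^m}$.

Suppose that the class comes from $H^1(\mathcal Y,E(-jD))$, as it does for $j=-1$. It is then represented by $\lambda^j\eta$ with $\eta$ smooth. By \eqref{key} and dominated convergence,
\[
\widehat\psi=\pi_z[\eta|_{T_z}]\,\lambda^j+\text{higher order terms}.
\]
If this coefficient vanishes on $U$, then $[\eta|_D]=0$, and the class comes from $H^1(\mathcal Y,E(-(j+1)D))$. Hence $\widehat\psi=0$ if and only if the class lifts for every $j$.
\end{proof}

\subsection{Theta series in the mutually local case}

Let $g$ be a metric of \cite{CT22}, with the exact charts $\Phi_j$ and the Hamiltonians $H_j(\xi)$ of Remark \ref{CT}. The Cauchy--Heine transform \cite{LR16} gives holomorphic functions $f_j(u)$ on the sectors, with a common power series expansion $\widehat f$ in $\lambda$, such that
\begin{equation}\label{fj}
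f_{j+1}-f_j=2\pi ik\,(H_j-u\cdot\partial H_j).
\end{equation}

\begin{proposition}\label{theta}
Let $h(\lambda,z)$ be holomorphic near $(0,z_0)$. There is a fivebrane form of level $k$ for $g$ whose series $\widehat\psi$ has the component $he^{\widehat f}$ for $l=0$, and zero for $l\notin\mathbb Z^m$.
\end{proposition}

\begin{proof}
Regard $h$ as a function of $u=z/\lambda$. On the cover on which $x\in\mathbb R^m$, consider for small $|\lambda x|$ the pull-back by $\Phi_j$ of
\[
\mathcal E=(\xi^0)^{-8\pi kc}\,h(\xi)\exp\big(f_j(\xi)-2\pi ik(a-F(\xi))\big).
\]
By \eqref{XH} and \eqref{fj}, these pull-backs glue to one $J$-holomorphic function, again denoted $\mathcal E$.

Put $\ell(x)=\im\tau(z_0)(v,x)/\im\tau(z_0)(v,v)$. Since $\im\tau$ is positive on $\ker\ell$, equation \eqref{key} gives $|\mathcal E|\leq Ce^{-4\pi kr-\epsilon|x|^2}$ for $|\ell(x)|\leq2$. Let $\chi$ increase from $0$ to $1$ inside $[-1,1]$. Let $\chi_1$ be a cutoff with small support, equal to one near zero. Define
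\begin{equation}\label{thetaform}
\beta=\sum_{\nu\in\mathbb Z^m}\nu^*\Big(\chi_1(|\lambda x|)\,\mathcal E\,\db\big(\chi(\ell(x))\big)\Big),
\end{equation}
where $\nu$ acts through the lattice. Then $\beta=O(e^{-4\pi kr})$. Only the derivative of $\chi_1$ contributes to $\db\beta$, so $\db\beta=O(e^{-4\pi kr-\epsilon/|\lambda|^2})$. Thus $\beta$ is a fivebrane form.

Up to flat terms we can compute its period with $\Phi_j=\mathrm{id}$. Only integral $l$ occur. For $l=0$ only $\nu=0$ contributes, and on $\Gamma_u$ it gives $W(u)h(u)e^{f_j(u)}d\chi$.
\end{proof}

The sum \eqref{thetaform} is a Dolbeault version of the theta series of \cite{APP11}. The proof shows that our wave function recovers its kernel.

\subsection{Exact metrics in dimension four}

\begin{theorem}\label{exact}
Let $n=0$, let $g_1$ be an invariant weakly coupled metric, and let $N>0$. There is a QK metric of fivebrane type whose wave function is non-zero, and whose D-instanton numbers agree with those of $g_1$ up to mass $N$.
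\end{theorem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

In particular, the BPS indices of a four-dimensional metric of \cite{CT22}, up to any given mass, occur as Stokes constants of an exact metric for which $K$ is not Killing.

\subsection{Comments on the wave function}\label{comments}

\begin{itemize}
\item For type IIB theory on a threefold of Euler number $\chi$ one has $c=\chi/192\pi$. For $k=1$, the leading power allowed by Theorem \ref{faithful} is then $\lambda^{\chi/24-1}$. This is the factor with which the topological string partition function is normalized in \cite{GKKM24,DK26}.
\item For $k=1$, formula \eqref{stokes} is the formula of \cite{IM24,DK26}, up to the normalization of $\lambda$ and the orientation convention. Suppose that the hypermultiplet metric of a threefold is of fivebrane type, with the DT invariants as D-instanton numbers and the topological string series as wave function. Then Theorem \ref{main} gives the conjectured Stokes automorphisms of that series.
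\item We prove no bound on $\mathfrak B$ as $s\to\infty$, which is why the Laplace integrals are truncated. We also do not discuss other sheets of $\mathfrak B$.
\item For $n>0$ we do not construct exact metrics with non-zero wave function. The forms \eqref{thetaform} solve the linearized equation only up to a relative error $O(e^{-\epsilon\rho})$ in general. In the following example that error can be removed, for every $n$.
\end{itemize}

\subsection{An example}\label{example}

We take the example over $\mathbb CH^n$ from \cite[Section 5.2]{CT22}. In our conventions
\[
F=-\tfrac i2\Big((u^0)^2-\sum_{j\geq1}(u^j)^2\Big),
\]
and the only non-zero indices are $\Omega(\pm\gamma^0)=\Omega_0$, where $Z_{\gamma^0}=z^0$. Let $G$ be the Barnes function, and put
\[
S(y)=\log G(1+y)-\Big(\frac{y^2}2-\frac1{12}\Big)\log y+\frac{3y^2}4-\frac y2\log2\pi-\zeta'(-1).
\]
For $\im y>0$, the reflection formula for $G$ reads
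\[
S(y)-S(-y)=\frac i{2\pi}\Big(\mathrm{Li}_2(e^{2\pi iy})+2\pi iy\log(1-e^{2\pi iy})\Big).
\]
So $f_\pm=k\Omega_0S(\pm u^0)$ solves \eqref{fj}; compare \cite{Bri19}.

Take $h=1$ and $v=(1,0,\dots,0)$. Then $\mathcal E$ is defined on the whole strip $|x^0|\leq2$, with Gaussian decay. We can omit $\chi_1$ from \eqref{thetaform}, and $\beta$ becomes $\db$-closed. It is smooth along $\lambda=0$, because $\mathcal E$ is holomorphic and locally bounded. The flow of $JK$ transports it to $|t|\geq1$. There it decays like $e^{-\epsilon/|\lambda|^2}$, while Lemma \ref{straight}, applied at the opposite pole, bounds the derivatives of the flow by powers of $|\lambda|^{-1}$. Hence $\mu\beta$ extends by zero over the other component of $\{\mu=0\}$.

We obtain a class in $H^1(\mathcal Z,L)$ of charge $k$. The $l=0$ component of its wave function is
\[
\lambda^{8\pi kc}\exp\Big(\frac{2\pi ikF(z)}{\lambda^2}+k\Omega_0\sum_{j\geq2}\frac{B_{2j}}{2j(2j-2)}\lambda^{2j-2}\Big),
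\]
where the $B_{2j}$ are the Bernoulli numbers. This is the series familiar from the topological string at a conifold point. If $\Omega_0\neq0$, Theorem \ref{main} shows that every other non-zero wave function on this metric diverges as well.

\appendix
\section{Construction of the four-dimensional metrics}\label{app}

\begin{proof} (of Theorem \ref{exact})
We use the following result \cite{Fin11}. If the curvature of a definite $SO(3)$-connection $\mathsf A$ satisfies $(F_{\mathsf A}^i\wedge F_{\mathsf A}^j)_0=0$, where $0$ denotes the trace-free part, then a constant multiple of $F_{\mathsf A}$ is an admissible frame of an anti-self-dual Einstein metric, with connection $\mathsf A$ on $\Lambda^+$.

Let $\mathsf A_0$ and $\mathsf A_1$ be the connections of $g^c_{\mathrm{FS}}$ and $g_1$. For $\mathsf A=\mathsf A_1+\mathsf a$ we write the equation as
\begin{equation}\label{nonlinear}
\mathsf D\mathsf a+\mathcal N(\mathsf a)=0 ,
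\end{equation}
where $\mathsf D$ is the linearization at $\mathsf A_0$. Each term of the polynomial $\mathcal N$ contains a factor $\mathsf a$ or $\nabla\mathsf a$. It also contains a second factor among $\mathsf a$, $\mathsf A_1-\mathsf A_0$ and their first derivatives.

Since $|e\wedge\varpi|^2=\frac12|e|^2|\varpi|^2$ for a covector $e$ and a self-dual form $\varpi$, the operator $P=\mathsf D\mathsf D^*$ is of Laplace type, up to a constant. The metric is
\[
g^c_{\mathrm{FS}}=\frac{\rho+2c}{4\rho^2(\rho+c)}d\rho^2+\frac{\rho+c}{64\rho^2(\rho+2c)}(d\sigma+\wt\zeta d\zeta-\zeta d\wt\zeta)^2+\frac{\rho+2c}{\rho^2}g_{T^2},
\]
with $g_{T^2}$ flat. Let $s$ be arc length in the direction of $\rho$. In invariant orthonormal frames, $P=-\partial_s^2+\Delta_s$ plus lower order terms with bounded coefficients depending only on $s$. Here $\Delta_s\geq0$ is the scalar Laplacian of $\mathrm{Nil}$.

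\emph{A right inverse.} Split a section as $f=f^0+f^\perp$, where $f^0$ is the circle average. On the second summand, $\Delta_s\geq(8\pi\rho)^2-C\rho$. On the Fourier modes of the first, $\Delta_s=\kappa_\gamma^2\rho^2/(\rho+2c)$ for constants $\kappa_\gamma\geq0$. Fix a large $\kappa$ different from all $\kappa_\gamma$, and a large $A$. On $\{\rho\geq\rho_1\}$ put
\[
\|f\|_j=\sup\Big(e^{\kappa\sqrt\rho}|f^0|_{C^{j,1/2}}+\rho^{-A}e^{4\pi\rho}|f^\perp|_{C^{j,1/2}}\Big),
\]
with H\"older norms on unit coordinate boxes. We claim that $P$ has a right inverse $\mathsf G$ with $\|\rho^{-C}\mathsf Gf\|_2\leq C\|f\|_0$, uniformly for large $\rho_1$.

Consider $P\phi=f$ on an invariant subspace where $\Delta_s\geq\Lambda(s)^2$, with $\Lambda$ large. Where it is positive, $y=\|\phi\|_{L^2(\mathrm{Nil})}$ satisfies
\[
y''+C|y'|\geq(\Lambda^2-C\Lambda)y-\|f\|_{L^2(\mathrm{Nil})} .
\]
Take $w=\rho^Ae^{-4\pi\rho}$ on the second summand, and $w=e^{-\kappa\sqrt\rho}$ on the modes with $\kappa_\gamma>\kappa$. Since $d\rho/ds-2\rho$ is bounded, we have $w''+C|w'|\leq(\Lambda^2-C\Lambda-1)w$ once $A$ and then $\rho_1$ are large. The maximum principle gives $y\leq w\sup(\|f\|_{L^2}/w)$ for Dirichlet problems on finite intervals. These are therefore uniquely solvable, and we let the upper endpoint tend to infinity.

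The finitely many modes with $\kappa_\gamma<\kappa$ satisfy ordinary differential equations. Their propagators are bounded by $e^{\kappa_\gamma|\sqrt\rho-\sqrt{\rho'}|}$ times powers of $\rho$ and $\rho'$, so we can integrate from infinity. The constants in the Schauder estimates grow polynomially in $\rho$. This proves the claim.

\emph{A linear solution.} Take the form $\beta$ of Section \ref{example} for the given $\tau$, with $n=0$, $\Omega_0=0$ and $k=1$. Then $\mu_0\beta=O(e^{-4\pi\rho})$ on $\mathcal Z$, and $\widehat\psi=1$. View connection forms as $L$-valued forms through $\mathfrak{so}(3,\mathbb C)\cong H^0(\mathbb CP^1,\mathcal O(2))$, so that adding $\mathsf a$ to the connection adds $\mathsf a$ to $\Theta$. Solving $\db$ along the twistor lines, as in the Penrose transform \cite{Hit80}, gives
\[
\mu_0\beta=\mathsf a_1^{0,1}+\db f,\qquad\mathsf D\mathsf a_1=0 .
\]
Both $\mathsf a_1$ and $f$ have charge one and are $O(e^{-4\pi\rho})$.

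\emph{The exact solution.} Any fixed point of
\[
\mathsf a\mapsto2\re\mathsf a_1-\mathsf D^*\mathsf G\,\mathcal N(\mathsf a)
\]
solves \eqref{nonlinear}. Work in a ball around $2\re\mathsf a_1$ for the norm $\|\rho^{-C'}\mathsf a\|_1$, with $C'$ large. The second factor in each term of $\mathcal N$ is at most $Ce^{-\epsilon\sqrt\rho}$, which absorbs all powers of $\rho$. Since $\mathsf A_1$ is invariant, every term of $\mathcal N(\mathsf a)^\perp$ contains $\mathsf a^\perp$ or its derivative. So for large $\rho_1$ the map is a contraction, and its fixed point is within $Ce^{-\epsilon\sqrt{\rho_1}}$ of $2\re\mathsf a_1$.

The section $\phi=\mathsf G\mathcal N(\mathsf a)$ solves an elliptic system, and $\cL_K\phi$ solves its linearization with source $O(e^{-4\pi\rho})$. Interior estimates give $\mathsf a=O(e^{-\kappa\sqrt\rho})$ and $\cL_K\mathsf a=O(e^{-4\pi\rho})$ on $\{\rho\geq2\rho_1\}$, uniformly in $\rho_1$. Thus $\mathsf A$ defines a metric $g$ of fivebrane type. If $\kappa$ is large, the forms $\theta$ of $g$ and $g_1$ differ by $O_{N+1}$ near $|t|=1$. Proposition \ref{Dnumbers} then gives the statement on D-instanton numbers.

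\emph{The wave function.} By \eqref{betag}, $\beta_g=(\cL_K\mathsf a)^{0,1}/\mu$. The conjugate of $\mathsf a_1$ has charge $-1$ and does not contribute to the period. Hence $\psi=\Pi[\beta_g]/W$ tends to $-2\pi i$ uniformly on the circle $|\lambda|=\rho_1^{-2}$ as $\rho_1\to\infty$. Inside this circle $\db\psi$ is flat, uniformly in $\rho_1$. By Stokes' theorem, the constant coefficient of $\widehat\psi$ tends to $-2\pi i$ as well. It is therefore non-zero for large $\rho_1$.
\end{proof}

\end{document}
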